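\documentclass[leqno,11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled,vlined]{algorithm2e}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ef}{\epsilon_f}

\title{The Noise Floor of Derivative-Free Optimization\\ and the Price of Determinism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how small a gradient can be reached when the values of an $L$-smooth function on $\R^n$ carry errors of size $\ef$. Model-based trust region methods are known to reach order $\sqrt{nL\ef}$. We prove that no deterministic algorithm improves on this by more than a logarithm of its budget: with $N$ evaluations, the best accuracy has order $\sqrt{L\ef}\,(n/\log N)^{1/2}$. The lower bound holds for strongly convex functions, and it also holds when the only error is rounding. We give a trust region method that attains it. With randomly rotated sample sets, the same method attains $\sqrt{L\ef}\,(n/\log N)^{1/4}$, which is optimal for randomized algorithms. Hence there is an accuracy that costs $\cO(n)$ evaluations with randomization and $e^{\Omega(\sqrt n)}$ without it. Additional smoothness does not remove the deterministic factor $\sqrt n$. For second-order stationary points we show that the deterministic floor grows like $n^{3/2}$, up to logarithms, while the randomized floor is known to grow like $n^{2/3}$.
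\end{abstract}

\section{Introduction.}

We study the unconstrained problem
\begin{equation}
\min_{x\in\R^n}\phi(x),
\end{equation}
where $\phi$ is smooth, possibly nonconvex, and observed only through values with error at most $\ef$. A guarantee for this problem has two parts. One is the number of evaluations needed to reach a point with $\|\nabla\phi(x)\|\le\epsilon$. The other is the smallest $\epsilon$ that can be guaranteed, called the \emph{noise floor}. Our goal is to find the best possible floor as a function of the dimension.

Model-based trust region methods \cite{CSV,Powell} are a standard tool for such problems. Chaudhry, Scheinberg and Sun \cite{CSS}, building on \cite{CS}, analyzed methods close to Powell's under bounded noise. They obtained the following.
\begin{itemize}
\item A deterministic geometry-correcting method needs $\cO(n^{3/2}\log n\,\epsilon^{-2})$ evaluations, provided $\epsilon\ge\Omega(\sqrt{n\ef})$.
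\item In random subspaces of fixed dimension the count drops to $\cO(n\epsilon^{-2})$, with the same floor.
\end{itemize}
Forward differences have this floor too \cite{BCCS}. These are guarantees for particular methods. They leave open whether better sample sets or richer models could lower the floor. A related question, raised by Scheinberg \cite{Sch}, is whether randomized differences have a clear advantage over classical ones in any setting.

Lower bounds under bounded noise have so far been proved against randomized algorithms. They include results for convex functions \cite{SV,LR}, for smooth convex and strongly convex functions \cite{PPTG}, for highly smooth strongly convex functions \cite{Log}, and for second-order stationary points \cite{JLGJ}. Most are matched, up to logarithms, by randomized methods, so they cannot explain the factor $\sqrt n$ above. Deterministic algorithms have been separated from randomized ones with exact values, for nonsmooth functions \cite{DY} and under a curvature trace condition \cite{PTJ}. We are not aware of earlier results that identify the deterministic noise floor.

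Our contributions are as follows.
\begin{itemize}
\item We prove that the floor in \cite{CSS} is optimal for \emph{all} deterministic algorithms, up to a factor $\sqrt{\log N}$ for a budget of $N$ evaluations. We also show that this factor can be gained.
\item We give a trust region method with at most three evaluations per iteration. With rotated sample sets it needs $\cO(n\epsilon^{-2})$ evaluations for all $\epsilon\ge\Omega(n^{1/4}\sqrt{\ef})$. Deterministic algorithms need $e^{\Omega(\sqrt n)}$ evaluations at that level, so the advantage asked about in \cite{Sch} exists and is exponential. Up to a logarithm, one rotation drawn at the start suffices.
\item We show that no fixed order of smoothness, and hence no higher degree of the model, removes the deterministic factor $\sqrt n$.
\item We find the deterministic floor for second-order stationarity. Its exponent is $3/2$, and it is attained by differences taken at two separate scales.
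\end{itemize}

Table~\ref{tab} summarizes the results. The deterministic column is the main contribution. The first-order randomized exponents agree with those found for strongly convex problems in \cite{PPTG,Log}, and our proofs of them use the same ideas. What we add there is the trust region guarantee and, in the first row, the exact dependence on $\log N$.

\begin{table}[h]
\centering
\caption{Dependence of the noise floor on $n$. The last two rows omit powers of $\log N$.}\label{tab}
\medskip
\begin{tabular}{lllll}
\toprule
Stationarity & Lipschitz derivative & Unit & Deterministic & Randomized\\
\midrule
first order & first & $(L\ef)^{1/2}$ & $(n/\log N)^{1/2}$ & $(n/\log N)^{1/4}$\\
first order & $p$-th & $(L_p\ef^{\,p})^{1/(p+1)}$ & $n^{1/2}$ & $n^{p/(2p+2)}$\\
second order & second & $(L_2\ef^2)^{1/3}$ & $n^{3/2}$ & $n^{2/3}$ \cite{JLGJ}\\
\bottomrule
\end{tabular}
\end{table}

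\subsection{Preliminaries}

We take $n\ge4$ and the starting point $x_0=0$. The letters $c,C$ denote positive absolute constants that may change from line to line.

\begin{assumption}[\textbf{Smoothness and initial gap}]\label{as:phi}
The gradient of $\phi$ is $L$-Lipschitz on $\R^n$, and $\phi(x_0)-\inf\phi\le F$.
\end{assumption}

\begin{assumption}[\textbf{Bounded noise}]\label{as:f}
The oracle is a fixed Borel function $f$ with $|f(x)-\phi(x)|\le\ef$ for all $x$, where $\ef>0$.
\end{assumption}

Such a pair $(\phi,f)$ is called \emph{admissible}. Throughout, we assume $F\ge10\epsilon^2/L$. This loses little, since $x_0$ is already $\epsilon$-stationary when $F\le\epsilon^2/(2L)$.

\begin{definition}[Oracle complexity]
$\cC^{\rm det}_\epsilon$ is the least $N$ for which some deterministic algorithm, on every admissible pair, has a point with $\|\nabla\phi(x)\|\le\epsilon$ among its first $N$ queries. $\cC^{\rm ran}_\epsilon$ is defined in the same way for randomized algorithms that succeed with probability at least $1/2$.
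\end{definition}

Algorithms may know all the parameters and may use unlimited computation. An output point can be counted as one more query, so our lower bounds also apply to outputs. Define
\[
\chi_{\rm det}=n\,\frac{L\ef}{\epsilon^2},\qquad \chi_{\rm ran}=n\Big(\frac{L\ef}{\epsilon^2}\Big)^2 .
\]

\begin{theorem}\label{thm:main}
If $\epsilon\ge C\sqrt{L\ef}$, then
\[
\tfrac14e^{c\chi_{\rm det}}\le \cC^{\rm det}_\epsilon\le C\,\frac{nLF}{\epsilon^2}\,e^{C\chi_{\rm det}},
\qquad
\tfrac14e^{c\chi_{\rm ran}}\le \cC^{\rm ran}_\epsilon\le C\,\frac{nLF}{\epsilon^2}\,e^{C\chi_{\rm ran}} .
\]
\end{theorem}

Thus a budget $N\ge(CnLF/\epsilon^2)^2$ suffices when $\chi\le c\log N$, and fails when $\chi\ge C\log N$. Solving for $\epsilon$ gives the first row of Table~\ref{tab}. For $\epsilon=Cn^{1/4}\sqrt{L\ef}$ and $F=10\epsilon^2/L$ we obtain
\begin{equation}\label{eq:sep}
\cC^{\rm ran}_\epsilon=\cO(n),\qquad \cC^{\rm det}_\epsilon=e^{\Omega(\sqrt n)}.
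\end{equation}
The factor $nLF/\epsilon^2$ is necessary even with exact values, under conditions on the dimension and accuracy \cite{XY}. We do not prove that it multiplies the exponential factor in the lower bound.

We use three standard facts.
\begin{itemize}
\item[(F1)] If $R$ is odd and $\lambda$-Lipschitz on the unit sphere and $y$ is uniform on it, then $\Pb(|R(y)|>t)\le2e^{-nt^2/(4\lambda^2)}$ \cite{Led}.
\item[(F2)] If $G$ is $\lambda$-Lipschitz on $SO(n)$ in the Frobenius norm and $Q$ is Haar distributed, then $\Pb(G(Q)>\E G+t)\le e^{-nt^2/(48\lambda^2)}$ \cite[Theorem 5.17]{Mec}.
\item[(F3)] The operator norm of a symmetric multilinear form on $\R^n$ is attained on the diagonal \cite{Ban}. So bounds on $\|D^j\phi\|$ can be checked along lines.
\end{itemize}

Section~\ref{sec:tr} presents the trust region framework. Section~\ref{sec:stencil} constructs its sample sets and proves the upper bounds of Theorem~\ref{thm:main}. Section~\ref{sec:lower} proves the lower bounds. Sections~\ref{sec:high} and~\ref{sec:second} treat higher order smoothness and second-order stationarity.

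\section{Trust region framework and its iteration bound.}\label{sec:tr}

The framework follows \cite{CSS}. Steps may be tried with any model, but the radius is reduced only after the model has been made reliable. For this we use a \emph{stencil}: a list of $M$ pairs of points $x\pm y$, with a rule that turns their values into a \emph{stencil gradient}. Models have the form $m(x+s)=f(x)+g^Ts+\frac12s^THs$.

\begin{assumption}\label{as:model}
Every model has $\|H\|\le\kappa_{bhm}$. For some $\kappa_{fcd}\in(0,1]$, every trial step satisfies $\|s\|\le\Delta$ and
\[
m(x)-m(x+s)\ge\frac{\kappa_{fcd}}2\|g\|\min\Big\{\frac{\|g\|}{\kappa_{bhm}},\Delta\Big\}.
\]
\end{assumption}

\begin{algorithm}[H]
\caption{\textbf{Trust region method with stencil completion}}\label{alg}
{\bf Inputs:} $x_0$, $\Delta_0>0$, $\eta_1,\gamma\in(0,1)$, $\eta_2>0$, and $\Delta_{\min}\in\{0\}\cup\{\gamma^i\Delta_0:i=0,1,\dots\}$. Evaluate $f(x_0)$.\\
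\For{rounds $t=0,1,2,\dots$}{
{\bf 1.} Choose a stencil for $(x_t,\Delta_t)$.\\
{\bf 2.} Build a model at $x_t$ from any stored values. If the whole stencil has been evaluated, $g$ must be the stencil gradient.\\
{\bf 3.} If $\|g\|\ge\eta_2\Delta_t$, compute a trial step $s$ and $\rho=\dfrac{f(x_t)-f(x_t+s)}{m(x_t)-m(x_t+s)}$.\\
{\bf 4.} \emph{Successful:} if $\|g\|\ge\eta_2\Delta_t$ and $\rho\ge\eta_1$, set $x_{t+1}=x_t+s$ and $\Delta_{t+1}=\Delta_t/\gamma$.\\
\quad\ \emph{Model improving:} otherwise, if some pair is not yet evaluated, evaluate it and go to 2.\\
\quad\ \emph{Unsuccessful:} otherwise set $x_{t+1}=x_t$ and $\Delta_{t+1}=\max\{\gamma\Delta_t,\Delta_{\min}\}$.
}
\end{algorithm}

An iteration, that is, one pass through Steps 2--4, makes at most three oracle calls. A round makes at most $3M+1$. Let $e_t$ be the distance from the stencil gradient of round $t$ to $\nabla\phi(x_t)$. Since $f$ is fixed, $e_t$ is defined even if the round ends before the stencil is complete.

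\begin{lemma}[accurate stencil implies success]\label{lem:succ}
Let $\beta=(1-\eta_1)\kappa_{fcd}/8$. Round $t$ is successful if
\begin{equation}\label{eq:succ}
e_t+(L+\kappa_{bhm}+\eta_2)\Delta_t+\ef/\Delta_t\le\beta\|\nabla\phi(x_t)\|.
\end{equation}
\end{lemma}
\begin{proof}
It suffices to consider the iteration with a complete stencil. Put $G=\|\nabla\phi(x_t)\|$. Then $\|g\|\ge\frac78G\ge(\kappa_{bhm}+\eta_2)\Delta_t$. So a step is tried, and its predicted decrease is at least $\frac7{16}\kappa_{fcd}G\Delta_t$. The actual and predicted decreases differ by at most
\[
e_t\Delta_t+\tfrac12(L+\kappa_{bhm})\Delta_t^2+2\ef\le2\beta G\Delta_t .
\]
Hence $|\rho-1|\le\frac47(1-\eta_1)$.
\end{proof}

\begin{lemma}[success implies decrease]\label{lem:dec}
A successful round gives $f(x_t)-f(x_{t+1})\ge C_2\Delta_t^2$, where $C_2=\frac12\eta_1\eta_2\kappa_{fcd}\min\{\eta_2/\kappa_{bhm},1\}$. The sum of $C_2\Delta_t^2$ over all successful rounds is at most $F+2\ef$.
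\end{lemma}
\begin{proof}
Combine $\rho\ge\eta_1$ and $\|g\|\ge\eta_2\Delta_t$ with Assumption~\ref{as:model}. The decreases of $f$ telescope, and $f(x_0)-\inf f\le F+2\ef$.
\end{proof}

Let $T_\epsilon$ be the first $t$ with $\|\nabla\phi(x_t)\|\le\epsilon$. The next bound is a drift argument of the kind used for probabilistic models \cite{BSV,BCMS}.

\begin{theorem}\label{thm:rounds}
Suppose that in every round $e_t\le\kappa_{eg}\Delta_t$ with probability at least $3/4$, conditionally on the earlier rounds. Let $C_1=\beta/(\kappa_{eg}+2L+\kappa_{bhm}+\eta_2)$. If $\sqrt{\ef/L}\le\Delta_{\min}\le C_1\epsilon\le\Delta_0$, then
\[
\E[T_\epsilon]\le\frac{4(F+2\ef)}{C_2(\gamma C_1\epsilon)^2}+2\Big\lceil\log_{1/\gamma}\frac{\Delta_0}{C_1\epsilon}\Big\rceil .
\]
\end{theorem}
\begin{proof}
Let $\bar\Delta$ be the largest number $\gamma^i\Delta_0$, $i\in\mathbb Z$, not exceeding $C_1\epsilon$. Then $\bar\Delta\ge\Delta_{\min}$ and $\bar\Delta>\gamma C_1\epsilon$. Write $\Delta_t=\gamma^{-z_t}\bar\Delta$ with $z_t\in\mathbb Z$, and set
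\[
V_t=|z_t|+\frac{2(f(x_t)-\inf f)}{C_2\bar\Delta^2}\ge0 .
\]
The second term never increases, and it drops by at least $2$ in a successful round with $z_t\ge0$. Let $t<T_\epsilon$. If $z_t\le0$ and $e_t\le\kappa_{eg}\Delta_t$, then \eqref{eq:succ} holds, because $\ef/\Delta_t\le L\Delta_t$. There are three cases.
\begin{itemize}
\item If $z_t\ge1$, then $V_t$ drops by at least $1$ whatever the outcome.
\item If $z_t=0$, its conditional expected change is at most $1-2\cdot\frac34=-\frac12$.
\item If $z_t\le-1$, its conditional expected change is at most $-\frac34+\frac14=-\frac12$.
\end{itemize}
Therefore $\E[\min\{T_\epsilon,k\}]\le2V_0$ for every $k$, which gives the bound.
\end{proof}

\section{Block stencils and fully-linear models.}\label{sec:stencil}

We now construct stencils for which $\kappa_{eg}$ does not depend on $n$. Fix a block size $q\le n$. Split the coordinates into $J=\lceil n/q\rceil$ blocks of size at most $q$, spanning subspaces $W_1,\dots,W_J$. Let $\cN_i$ be a maximal set of unit vectors in $W_i$ such that $|y^Ty'|<1/2$ for distinct members. Then
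\begin{equation}\label{eq:net}
\max_{y\in\cN_i}|v^Ty|\ge\tfrac12\|v\|\quad(v\in W_i),\qquad 2|\cN_i|\le3^q .
\end{equation}
The first bound follows from maximality. The second follows by comparing volumes, since the points of $\pm\cN_i$ are at distance more than $1$ from each other.

Given $Q\in SO(n)$ and $\delta>0$, the stencil consists of the pairs $x\pm\delta Qy$ with $y\in\bigcup_i\cN_i$. Put
\begin{equation}\label{eq:fit}
d(y)=\frac{f(x+\delta Qy)-f(x-\delta Qy)}{2\delta},\qquad
\hat g_i\in\arg\min_{v\in W_i}\max_{y\in\cN_i}|v^Ty-d(y)|,\qquad g=Q\sum_i\hat g_i ,
\end{equation}
where ties are broken by least norm. For $q=1$, the stencil and its center form the $2n+1$ point set with which NEWUOA starts \cite{Powell}. Every quadratic interpolating $f$ on that set has gradient $g$.

Concentration of symmetric differences was used in \cite{Sha}, and for random frames in \cite{Log}. The next lemma extends this to blocks.

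\begin{lemma}[stencil error]\label{lem:stencil}
Suppose that $|d(y)-\nabla\phi(x)^TQy-R(Qy)|\le\nu$ on the stencil, where $R$ is odd, $\lambda$-Lipschitz on the unit sphere and independent of $Q$. Let $\cE(Q)^2=\sum_i\max_{y\in\cN_i}R(Qy)^2$. Then
\[
\|g-\nabla\phi(x)\|\le4\big(\cE(Q)+\sqrt J\,\nu\big).
\]
Moreover, $\cE(Q)\le\sqrt J\lambda$ for every $Q$, and $\E[\cE(Q)^2]\le25\lambda^2$ for Haar distributed $Q$.
\end{lemma}
\begin{proof}
Let $g_i^*$ be the projection of $Q^T\nabla\phi(x)$ onto $W_i$. Its residual in \eqref{eq:fit} is at most $r_i=\max_{y\in\cN_i}|R(Qy)|+\nu$, and hence so is that of $\hat g_i$. By \eqref{eq:net}, $\|\hat g_i-g_i^*\|\le4r_i$. Summing squares gives the first claim. Since $R$ is odd, $|R|\le\lambda$, which gives the second. Finally, each $Qy$ is uniform on the sphere, so (F1) and \eqref{eq:net} yield
\[
\E\max_{y\in\cN_i}R(Qy)^2\le\int_0^\infty\min\{1,3^qe^{-nt/(4\lambda^2)}\}\,dt=\frac{4\lambda^2}n(1+q\log3)\le\frac{9q\lambda^2}n .
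\]
There are $J\le2n/q$ blocks.
\end{proof}

For the differences in \eqref{eq:fit}, take
\begin{equation}\label{eq:R}
R_x(y)=\frac{\phi(x+\delta y)-\phi(x-\delta y)}{2\delta}-\nabla\phi(x)^Ty
=\frac12\int_{-1}^1\big(\nabla\phi(x+\theta\delta y)-\nabla\phi(x)\big)^Ty\,d\theta .
\end{equation}
Its gradient in $y$ is $\frac12(\nabla\phi(x+\delta y)+\nabla\phi(x-\delta y))-\nabla\phi(x)$, which has norm at most $L\delta$ on the unit ball. So the lemma applies with $\lambda=L\delta$ and $\nu=\ef/\delta$. We consider two rules for Step 1.
\begin{itemize}
\item[(D)] Take $Q=I$ and $\delta=\Delta_t/\sqrt J$. Then $e_t\le8L\Delta_t$ whenever $\Delta_t^2\ge J\ef/L$.
\item[(R)] Draw a fresh Haar distributed $Q$ and take $\delta=\Delta_t$. By Markov's inequality, $e_t\le44L\Delta_t$ with probability at least $3/4$ whenever $\Delta_t^2\ge\sqrt J\ef/L$.
\end{itemize}
The reduced sampling radius in (D) is taken from \cite{CS}. Rule (R) avoids it, and so amplifies the noise less.

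In the rest of this section $\eta_1,\gamma,\kappa_{fcd}$ are fixed constants, $\eta_2=L$ and $\kappa_{bhm}=\cO(L)$. With $\kappa_{eg}=44L$ we then have $C_1=\Theta(1/L)$ and $C_2=\Theta(L)$. Since $2M\le J3^q$, Theorem~\ref{thm:rounds} gives the following.

\begin{corollary}\label{cor:upper}
Let $\alpha=1$ under (D) and $\alpha=1/2$ under (R). If $\sqrt{J^\alpha\ef/L}\le\Delta_{\min}\le C_1\epsilon\le\Delta_0$, then Algorithm~\ref{alg} reaches an $\epsilon$-stationary point after an expected number of oracle calls
\[
\cO\Big(J3^q\Big(\frac{LF}{\epsilon^2}+\log\frac{\Delta_0}{C_1\epsilon}\Big)\Big).
\]
Under (D), with deterministic models and steps, the bound holds surely.
\end{corollary}

For $q=1$ the leading term is $\cO(nLF/\epsilon^2)$. The floor has order $\sqrt{nL\ef}$ under (D) and $n^{1/4}\sqrt{L\ef}$ under (R).

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
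Take $\Delta_0=\Delta_{\min}=C_1\epsilon$ and $\bar J=(LC_1^2\epsilon^2/\ef)^{1/\alpha}$. Then $\bar J\ge1$ because $\epsilon\ge C\sqrt{L\ef}$, and $n/\bar J=\cO(\chi)$ for the corresponding $\chi$. Choose $q=\lceil n/\lfloor\bar J\rfloor\rceil\le1+2n/\bar J$. Then $J\le\bar J$, so Corollary~\ref{cor:upper} applies, and $J3^q\le3ne^{C\chi}$. Under (R), finish with Markov's inequality.
\end{proof}

Rule (R) draws many rotations, and $\Delta_{\min}$ must be matched to the noise. Both requirements can be dropped at a logarithmic cost.

\begin{theorem}[one rotation suffices]\label{thm:one}
Run Algorithm~\ref{alg} with $q=1$, $\delta=\Delta_t$, $\Delta_{\min}=0$, $\Delta_0\ge\epsilon/L$, and a single Haar distributed $Q$ for all rounds. Let $\ell=\log(nLF/\epsilon^2)$ and suppose $\epsilon\ge C(n\ell)^{1/4}\sqrt{L\ef}$. With probability at least $1-e^{-n}$, an $\epsilon$-stationary point is reached within $\cO(n\ell LF/\epsilon^2+n\log(L\Delta_0/\epsilon))$ oracle calls.
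\end{theorem}
\begin{proof}
Let $a\in(0,1)$ be a small constant. Let $\bar\Delta=\gamma^{z_0}\Delta_0$, with $z_0$ an integer, be the largest such number not exceeding $a\epsilon/(L\sqrt\ell)$. Put $K=(F+2\ef)/(C_2\bar\Delta^2)=\cO(a^{-2}\ell LF/\epsilon^2)$.

Let $\cE_x(Q)$ correspond to \eqref{eq:R} with $\delta=\bar\Delta$. It is $L\bar\Delta$-Lipschitz in $Q$, it has mean at most $5L\bar\Delta$, and by the integral formula it is $2L\sqrt n$-Lipschitz in $x$. The ball $B(x_0,K\bar\Delta)$ has a $\bar\Delta/\sqrt n$-net with at most $(3K\sqrt n)^n$ points. By (F2) and a union bound, with probability at least $1-e^{-n}$ every $x$ in the ball satisfies
\[
\cE_x(Q)=\cO\big(L\bar\Delta\sqrt{\log(nK)}\big)=\cO\big(a\sqrt{1+\log(1/a)}\big)\,\epsilon .
\]
Also $\sqrt n\ef/\bar\Delta\le\epsilon/(\gamma aC^2)$. Choose $a$ small and then $C$ large. By Lemma~\ref{lem:stencil}, \eqref{eq:succ} now holds whenever $t<T_\epsilon$, $x_t$ lies in the ball and $\Delta_t=\bar\Delta$.

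As long as the radii are at least $\bar\Delta$, the accepted steps have total length at most $\sum\Delta_t^2/\bar\Delta\le K\bar\Delta$ by Lemma~\ref{lem:dec}. By induction, up to round $T_\epsilon$ the iterates stay in the ball and the radius stays at least $\bar\Delta$. So there are at most $K$ successful and $K+z_0$ unsuccessful rounds.
\end{proof}

\section{Lower bounds on the oracle complexity.}\label{sec:lower}

\subsection{Deterministic algorithms.}

Fix a deterministic algorithm and a reference oracle, and let $E$ be the resulting set of queries. We find a linear function that is steep in $\R^n$ but almost flat on $E$. We then subtract a smooth function that has nearly the same values on $E$ and a small slope everywhere. The difference is hidden by the noise, although its gradient is large. Smooth fooling functions play a similar role in lower bounds for numerical integration \cite{HNUW}.

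\begin{lemma}[flat direction]\label{lem:flat}
If $E\subset\R^n$ and $|E|\le e^{n\tau^2/8}$, there is a unit vector $u$ with $|u^T(x-y)|\le\tau\|x-y\|$ for all $x,y\in E$.
\end{lemma}
\begin{proof}
By (F1), a uniform $u$ fails with probability at most $|E|(|E|-1)e^{-n\tau^2/4}<1$.
\end{proof}

The next lemma combines McShane's extension \cite{McS} with the regularization of Lasry and Lions \cite{LL}. Its constants do not depend on $n$.

\begin{lemma}[smooth imitation]\label{lem:LL}
Let $v$ be $\lambda$-Lipschitz on a finite set $E$, and let $\theta>0$. There is a $\lambda$-Lipschitz function $w$ on $\R^n$, with $1/\theta$-Lipschitz gradient, such that $|w-v|\le\lambda^2\theta$ on $E$.
\end{lemma}
\begin{proof}
Extend $v$ to $\R^n$ by $\min_{y\in E}\{v(y)+\lambda\|x-y\|\}$, and define
\[
v_1(z)=\min_y\Big\{v(y)+\frac{\|z-y\|^2}{4\theta}\Big\},\qquad
w(x)=\max_z\Big\{v_1(z)-\frac{\|x-z\|^2}{2\theta}\Big\}.
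\]
Both operations preserve the Lipschitz constant. Also $v-\lambda^2\theta\le v_1\le v$ and $v_1\le w\le v_1+\lambda^2\theta/2$. The function $w+\|x\|^2/(2\theta)$ is a maximum of affine functions, hence convex. Next,
\[
w(x)-\frac{\|x\|^2}{2\theta}=\max_z\Big\{\Big(v_1(z)-\frac{\|z\|^2}{4\theta}\Big)-\frac{\|z-2x\|^2}{4\theta}\Big\}.
\]
The inner bracket is a minimum of affine functions. So the maximand is jointly concave in $(x,z)$, and the left side is concave. These two properties imply that $w$ has a $1/\theta$-Lipschitz gradient \cite{LL}.
\end{proof}

\begin{theorem}\label{thm:det}
Let $\epsilon\ge\sqrt{L\ef}$ and $N+1\le e^{\chi_{\rm det}/128}$. For every deterministic algorithm there is an admissible pair on which each of its first $N$ queries has $\|\nabla\phi\|>\epsilon$. The pair can be chosen to have either one of the following properties:
\begin{itemize}
\item[(a)] $\phi$ is $L/2$-strongly convex;
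\item[(b)] $f$ is $\phi$ rounded to the nearest multiple of $2\ef$.
\end{itemize}
\end{theorem}
\begin{proof}
Run the algorithm on the reference oracle $f_0(x)=\frac{3L}8\|x\|^2$ in case (a), and on $f_0=0$ in case (b). Let $E$ consist of the origin and the first $N$ queries. Put $\tau=\sqrt{L\ef}/(4\epsilon)\le1/4$, so that $n\tau^2/8=\chi_{\rm det}/128$, and take $u$ from Lemma~\ref{lem:flat}.

The function $2\epsilon u^Tx$ is $2\epsilon\tau$-Lipschitz on $E$. Apply Lemma~\ref{lem:LL} to it with $\theta=4/L$, and let $\psi(x)=2\epsilon u^Tx-w(x)$. Then $\nabla\psi$ is $L/4$-Lipschitz, and
\begin{equation}\label{eq:psi}
|\psi|\le16\epsilon^2\tau^2/L=\ef\ \text{ on }E,\qquad \|\nabla\psi-2\epsilon u\|\le\epsilon/2\ \text{ on }\R^n .
\end{equation}

(a) Let $\phi=f_0+\psi$. Let $f=f_0$ on $E$ and $f=\phi$ elsewhere. The function $\phi$ is $L/2$-strongly convex and has an $L$-Lipschitz gradient. Its gap is at most $\|\nabla\phi(0)\|^2/L\le\frac{25}4\epsilon^2/L$. So the pair is admissible, and by induction the algorithm makes the same $N$ queries on $f$ as on $f_0$. For $x\in E$ we have $|u^Tx|\le\|x\|/4$, since $0\in E$. Hence
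\[
\|\nabla\phi(x)\|\ge\big\|\tfrac{3L}4x+2\epsilon u\big\|-\tfrac\epsilon2\ge2\epsilon\sqrt{15/16}-\tfrac\epsilon2>\epsilon .
\]

(b) Let $A=9\epsilon^2/L$ and $\phi=A\sin(\psi/A)$. By \eqref{eq:psi}, $\frac32\epsilon\le\|\nabla\psi\|\le\frac52\epsilon$. So $\nabla\phi=\cos(\psi/A)\nabla\psi$ has Lipschitz constant at most $L/4+\frac{25}4\epsilon^2/A<L$. The gap is at most $A+\ef\le F$. On $E$ we have $|\phi|<\ef$, so rounding returns $0$ and the queries are unchanged. Also $|\psi|/A\le1/9$ on $E$, so $\|\nabla\phi\|\ge\frac32\epsilon\cos(1/9)>\epsilon$ there.
\end{proof}

This proves the deterministic lower bound in Theorem~\ref{thm:main}. It also limits the use of short random seeds. An algorithm with $k$ random bits and $N$ calls can be run on all seeds using $2^kN$ calls. So in the setting of \eqref{eq:sep}, a polynomial budget requires $k=\Omega(\sqrt n)$.

\subsection{Randomized algorithms.}

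Here $\phi$ must be chosen before the queries are known, so the imitation is not available. We use the hidden cone argument of \cite{SV,LR,PPTG}.

\begin{theorem}\label{thm:ran}
Let $\epsilon\ge\sqrt{L\ef}$ and $N<\frac14e^{\chi_{\rm ran}/1024}$. For every randomized algorithm there is an admissible pair, with $\phi$ being $L/2$-strongly convex, on which it succeeds within $N$ calls with probability less than $1/2$.
\end{theorem}
\begin{proof}
Write $\langle z\rangle=(1+\|z\|^2)^{1/2}$. For a unit vector $u$, let $h(z)=u^T\nabla\langle z\rangle=u^Tz/\langle z\rangle$. Along a line, $\langle z\rangle=\sqrt{a^2+t^2}$ with $a\ge1$. Hence (F3) gives $\|\nabla h\|\le1$ and $\|D^2h\|\le1$, and it bounds $\|D^jh\|$ by a constant depending only on $j$.

Let $r\ge8\epsilon/L$ and $\tau\le1/4$ satisfy $2\epsilon r\tau\le\ef$. Define
\[
\phi_u(x)=f_0(x)+2\epsilon r\,h(x/r),\qquad f_0(x)=\tfrac{3L}8\|x\|^2 .
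\]
This function is $L/2$-strongly convex, with $L$-Lipschitz gradient and gap at most $4\epsilon^2/L$. Call $x$ \emph{blind} if $|u^Tx|\le\tau\|x\|$. At blind points $|\phi_u-f_0|\le\ef$. Let $f=f_0$ at blind points and $f=\phi_u$ elsewhere.

No blind point is $\epsilon$-stationary. To see this, put $z=x/r$. If $\|z\|\ge1$, then $\|\nabla\phi_u(x)\|\ge6\epsilon-2\epsilon$. If $\|z\|\le1$, then $\nabla\phi_u(x)$ is $2\epsilon u/\langle z\rangle$ plus a multiple of $z$, so its norm is at least $\epsilon\sqrt{2(1-\tau^2)}>\epsilon$.

Draw $u$ uniformly and run the algorithm on $f_0$. By (F1), all $N$ queries are blind except with probability $2Ne^{-n\tau^2/4}$. In that event the run on $f$ is identical and fails. For $r=8\epsilon/L$ and $\tau=L\ef/(16\epsilon^2)$, the exceptional probability is less than $1/2$. Averaging over $u$ gives the required pair.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

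\section{Functions with higher order smoothness.}\label{sec:high}

Smoother functions admit more accurate difference formulas. We show that this improves the power of $\ef$ but leaves the deterministic factor $\sqrt n$ in place. In this section constants may depend on $p$, and admissible pairs must also satisfy the following.

\begin{assumption}[\textbf{Lipschitz derivatives}]\label{as:high}
For $j=1,\dots,p$, the derivative $D^j\phi$ is $L_j$-Lipschitz in the operator norm, where $L_1=L$.
\end{assumption}

Define
\[
\omega(t)=\min_{1\le j\le p}L_j^{1/(j+1)}t^{j/(j+1)} .
\]

\begin{theorem}\label{thm:high}
\begin{itemize}
\item[(i)] $\cC^{\rm det}_\epsilon=\cO(nLF/\epsilon^2)$ if $\epsilon\ge C\sqrt n\,\omega(\ef)$, and $\cC^{\rm ran}_\epsilon=\cO(nLF/\epsilon^2)$ if $\epsilon\ge C\omega(\sqrt n\,\ef)$.
\item[(ii)] Let $b=1+\log(N+1)$ satisfy $b^3\le cn$. Then $\cC^{\rm det}_\epsilon>N$ if $\epsilon\le c\,b^{-3/2}\sqrt n\,\omega(\ef)$, and $\cC^{\rm ran}_\epsilon>N$ if $\epsilon\le c\,\omega(\sqrt{n/b}\,\ef)$.
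\end{itemize}
\end{theorem}

So the factor $\sqrt n$ multiplies $\omega$ for deterministic algorithms, and multiplies only its argument for randomized ones.

Lemma~\ref{lem:LL} controls only two derivatives. We replace it by inverse distance weighting \cite{She} with an exponent of order $\log|E|$. This is a Whitney-type construction, in the spirit of the partitions of unity in \cite{LN}.

\begin{lemma}[imitation of all orders]\label{lem:shep}
Let $v$ be $\lambda$-Lipschitz on a finite set $E\ne\emptyset$, let $b\ge1+\log|E|$, and let $s>0$. For $x\in\R^n$, let $x^*$ be a nearest point of $E$ and put $\varrho(x)=(s^2+\|x-x^*\|^2)^{1/2}$. There is a $C^\infty$ function $w$, with values in $[\min v,\max v]$, such that
\[
|w(x)-v(x^*)|\le8\lambda\varrho(x),\qquad \|D^jw(x)\|\le K_j\lambda b^j\varrho(x)^{1-j}\quad(j\ge1),
\]
where $K_j$ depends only on $j$.
\end{lemma}
\begin{proof}
For $y\in E$ let $r_y(x)=(s^2+\|x-y\|^2)^{1/2}\ge\varrho(x)$. Set
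\[
S=\sum_{y\in E}r_y^{-b},\qquad \pi_y=r_y^{-b}/S,\qquad w=\sum_{y\in E}\pi_yv(y).
\]
We have $\pi_y\le(\varrho/r_y)^b$. If $r_y>e\varrho$, then $\pi_yr_y\le\varrho e^{1-b}\le\varrho/|E|$. Hence $\sum_y\pi_yr_y\le(e+1)\varrho\le4\varrho$. Since $\|y-x^*\|\le2r_y$, it follows that
\begin{equation}\label{eq:mean}
\sum_y\pi_y|v(y)-v(x^*)|\le8\lambda\varrho .
\end{equation}
This gives the first bound.

Along a unit speed line, $r_y=|t-\zeta|$ for some nonreal complex number $\zeta$. Thus $|(\log r_y)^{(j)}|\le(j-1)!/\varrho^j$. By the chain rule, the $j$-th derivative of $r_y^{-b}$ is at most $K_j(b/\varrho)^j$ times the function itself. The same then holds for $S$, for $1/S$, and by the product rule for $\pi_y$, after enlarging $K_j$. Because $\sum_y\pi_y^{(j)}=0$, at any given point we have $w^{(j)}=\sum_y\pi_y^{(j)}(v(y)-v(x^*))$. Now apply \eqref{eq:mean} and (F3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
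(i) Fix $j\le p$. Choose weights $a_1,\dots,a_j$ with $\sum_ia_i\,i=1$ and $\sum_ia_i\,i^l=0$ for $2\le l\le j$. This is a nonsingular Vandermonde system. In \eqref{eq:fit}, take $q=1$ and
\[
d(y)=\frac1{2\delta}\sum_{i=1}^ja_i\big(f(x+i\delta Qy)-f(x-i\delta Qy)\big).
\]
The remainder $R$, defined as in \eqref{eq:R}, is odd and has gradient
\[
\tfrac12\sum_ia_i\,i\,\big(\nabla\phi(x+i\delta y)+\nabla\phi(x-i\delta y)\big)-\nabla\phi(x).
\]
Its Taylor terms in $\delta$ of order less than $j$ cancel. So Lemma~\ref{lem:stencil} applies with $\lambda=CL_j\delta^j$ and $\nu=C\ef/\delta$.

Optimize over $\delta$ and $j$. With $Q=I$, the error of $g$ is at most $C\sqrt n\,\omega(\ef)$. With Haar distributed $Q$, its root mean square is at most $C\omega(\sqrt n\,\ef)$. By hypothesis we may take these bounds to be at most $\epsilon/2$. Iterate $x\leftarrow x-g/L$, querying each iterate. Smoothness gives
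\begin{equation}\label{eq:gd}
\phi(x-g/L)\le\phi(x)-\frac{\|\nabla\phi(x)\|^2-\|g-\nabla\phi(x)\|^2}{2L}.
\end{equation}
So the expected number of steps before an $\epsilon$-stationary iterate is at most $8LF/(3\epsilon^2)$. Each step costs $\cO(n)$ calls. In the randomized case, finish with Markov's inequality.

(ii) Let $\tau=\sqrt{8b/n}\le1/4$. For a deterministic algorithm, repeat the proof of Theorem~\ref{thm:det}(a), taking $w$ from Lemma~\ref{lem:shep} with $\lambda=2\epsilon\tau$ and $s=\ef/(8\lambda)$. Then $|\psi|\le\ef$ on $E$. Also $\|\nabla w\|\le C\epsilon\tau b\le\epsilon/2$, because $b^3\le cn$. The hypothesis on $\epsilon$ makes $\lambda b$ a small multiple of $\omega(\ef)$, so
\[
\|D^{j+1}w\|\le C(\lambda b)^{j+1}\ef^{-j}\le L_j/4\qquad(1\le j\le p).
\]
Thus $\phi=f_0+\psi$ satisfies Assumption~\ref{as:high}, and the rest of that proof is unchanged.

For a randomized algorithm, repeat the proof of Theorem~\ref{thm:ran} with this $\tau$ and $r=\ef/(2\epsilon\tau)$. The $(j+1)$-st derivative of $2\epsilon rh(x/r)$ is at most $C\epsilon^{j+1}(\tau/\ef)^j\le L_j/4$. The hypothesis on $\epsilon$ also gives $r\ge8\epsilon/L$. Finally, $2Ne^{-n\tau^2/4}=2Ne^{-2b}<1/2$.
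\end{proof}

\section{Second-order stationary points.}\label{sec:second}

We now take $p=2$ in Assumption~\ref{as:high} and put $\sigma=\sqrt{L_2\epsilon}$. A point is \emph{$\epsilon$-second-order stationary} if
\[
\|\nabla\phi(x)\|\le\epsilon\qquad\text{and}\qquad\lambda_{\min}(\nabla^2\phi(x))\ge-\sigma .
\]
Let $\omega_2=L_2^{1/3}\ef^{2/3}$. Jin, Liu, Ge and Jordan \cite{JLGJ} showed that, for bounded functions and polynomially many queries, the randomized floor is $n^{2/3}\omega_2$ up to logarithms.

On the deterministic side, second differences with a single step size estimate each Hessian entry to within $\cO(\sqrt{L_2\omega_2})$. This gives the floor $n^2\omega_2$. The optimal exponent turns out to be smaller.

\begin{theorem}\label{thm:second}
\begin{itemize}
\item[(i)] If $\epsilon\ge288\,n^{3/2}\omega_2$, a deterministic algorithm reaches an $\epsilon$-second-order stationary point within $\cO(nLF\epsilon^{-2}+n^2\sqrt{L_2}F\epsilon^{-3/2})$ oracle calls.
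\item[(ii)] Let $b=1+\log(N+1)$. Suppose that $b^5\le cn$, $L\ge C\sigma$, $F\ge C\sigma^3/L_2^2$, and
\[
\epsilon\le c\,b^{-13/2}\,n^{3/2}\omega_2 .
\]
For every deterministic algorithm there is an admissible pair on which $\lambda_{\min}(\nabla^2\phi)<-\sigma$ at each of its first $N$ queries. The function $\phi$ is bounded, and $f$ is $\phi$ rounded to the nearest multiple of $2\ef$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of (i)]
Let $g(x)$ be the central difference gradient along the coordinate vectors, with step $(\ef/L_2)^{1/3}$. Each component has error at most $\frac76\omega_2$. So $\|g(x)-\nabla\phi(x)\|\le\bar e:=2\sqrt n\,\omega_2\le\epsilon/4$.

Now difference $g$ along each coordinate with the larger step $r=2\sqrt{\bar e/L_2}$. This estimates each column of $\nabla^2\phi(x)$ to within $L_2r/2+2\bar e/r=2\sqrt{L_2\bar e}$. The symmetrized estimate $H$ costs $\cO(n^2)$ calls. Bounding the operator norm by the Frobenius norm gives
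\[
\|H-\nabla^2\phi(x)\|\le2\sqrt{nL_2\bar e}\le\sigma/6 .
\]

The algorithm queries each iterate $x$ and computes $g(x)$. If $\|g(x)\|>3\epsilon/4$, it moves to $x-g(x)/L$. By \eqref{eq:gd}, this lowers $\phi$ by at least $3\epsilon^2/(32L)$.

Otherwise $\|\nabla\phi(x)\|\le\epsilon$. The algorithm then computes a unit eigenvector $v$ for $\lambda_{\min}(H)$ and moves to whichever of $x\pm(\sigma/L_2)v$ has the smaller value of $f$. If $x$ is not $\epsilon$-second-order stationary, then $v^T\nabla^2\phi(x)v<-2\sigma/3$. By Taylor's theorem, the average of $\phi$ at the two points is then at most $\phi(x)-\sigma^3/(6L_2^2)$. So $\phi$ drops by at least
\[
\frac{\sigma^3}{6L_2^2}-2\ef\ge\frac{\epsilon^{3/2}}{12\sqrt{L_2}} .
\]
Counting the two kinds of steps gives the bound.
\end{proof}

The lower bound also uses two scales. A first imitation makes a coordinate $\xi$ almost vanish on $E$, so that $\cos\xi-1$ is small there and has negative curvature. A second imitation, at a finer scale, removes most of what remains.

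\begin{lemma}[hidden negative curvature]\label{lem:saddle}
Let $E\subset\R^n$ be finite and nonempty, let $b\ge1+\log|E|$, and suppose $b^5\le cn$. There is a $C^\infty$ function $\Phi$ with $|\Phi|\le2$, $\|D^2\Phi\|\le C$ and $\|D^3\Phi\|\le C$ on $\R^n$, such that
\[
\lambda_{\min}(\nabla^2\Phi)\le-\tfrac12\qquad\text{and}\qquad|\Phi|\le Cb^{39/4}n^{-9/4}\qquad\text{on }E .
\]
\end{lemma}
\begin{proof}
Let $\tau=\sqrt{8b/n}$ and take $u$ from Lemma~\ref{lem:flat}. By the choice of $c$, we may assume that $\tau b^2$ is smaller than any given absolute constant.

\emph{First scale.} Apply Lemma~\ref{lem:shep} to $u^Tx$ with $\lambda=\tau$ and $s_1=\tau b^3$. Call the result $w_1$, and let $\xi(x)=u^Tx-w_1(x)$. With $\varrho=\varrho(x)\ge s_1$, we have on $\R^n$
\[
|\xi|\le\|x-x^*\|+8\tau\varrho\le C\varrho,\qquad
\|\nabla\xi-u\|\le C\tau b,\qquad
\|D^2\xi\|\le\frac{C\tau b^2}\varrho,\qquad
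\|D^3\xi\|\le\frac{C\tau b^3}{\varrho^2}.
\]
On $E$ we have $|\xi|\le8\tau s_1=8\tau^2b^3$. Let $\Psi=\cos\xi-1$. Then
\[
\nabla^2\Psi=-\cos\xi\;\nabla\xi\nabla\xi^T-\sin\xi\;\nabla^2\xi ,
\]
and the last term has norm at most $|\xi|\,\|D^2\xi\|\le C\tau b^2$. Hence $\|D^2\Psi\|\le C$ everywhere, and $u^T\nabla^2\Psi\,u\le-3/4$ on $E$. Moreover,
\[
\|D^3\Psi\|\le\|\nabla\xi\|^3+3\|\nabla\xi\|\,\|D^2\xi\|+|\xi|\,\|D^3\xi\|\le C\Big(1+\frac{\tau b^3}{s_1}\Big)\le C .
\]

\emph{Second scale.} The restriction of $\xi$ to $E$ is $C\tau b$-Lipschitz, because this is true of both $u^Tx$ and $w_1$. Since $|\cos t-\cos t'|\le\max\{|t|,|t'|\}\,|t-t'|$, the restriction of $\Psi$ to $E$ is Lipschitz with constant
\[
\lambda_2=C\tau^3b^4 .
\]
Apply Lemma~\ref{lem:shep} to this restriction with $s_2=\tau^{3/2}b^{7/2}$, and call the result $w_2$. Then
\[
\|D^3w_2\|\le\frac{C\lambda_2b^3}{s_2^2}\le C,\qquad
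\|D^2w_2\|\le\frac{C\lambda_2b^2}{s_2}\le C\tau^{3/2}b^{5/2}\le\frac14 .
\]
Let $\Phi=\Psi-w_2$. Both terms take values in $[-2,0]$, so $|\Phi|\le2$. On $E$ we have $u^T\nabla^2\Phi\,u\le-1/2$ and
\[
|\Phi|\le8\lambda_2s_2\le C\tau^{9/2}b^{15/2}\le Cb^{39/4}n^{-9/4}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}(ii)]
Run the algorithm on the zero oracle, and let $E$ consist of the origin and the first $N$ queries. Put $r=K\sigma/L_2$, where $K$ is a large absolute constant. Take $\Phi$ from Lemma~\ref{lem:saddle} for the set $E/r$, and let
\[
\phi(x)=4\sigma r^2\,\Phi(x/r).
\]
Then $\|D^3\phi\|\le4C\sigma/r\le L_2$ by the choice of $K$. The hypotheses on $L$ and $F$ give $\|D^2\phi\|\le4C\sigma\le L$ and a gap of at most $16\sigma r^2\le F$. On $E$ we have $\lambda_{\min}(\nabla^2\phi)\le-2\sigma$ and
\[
|\phi|\le C\,\frac{\epsilon^{3/2}}{\sqrt{L_2}}\,b^{39/4}n^{-9/4}<\frac{\omega_2^{3/2}}{\sqrt{L_2}}=\ef ,
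\]
by the hypothesis on $\epsilon$. So rounding returns $0$ on $E$, and the algorithm makes the same queries as before.
\end{proof}

The powers of $\log N$ in Theorems~\ref{thm:high} and~\ref{thm:second} are not matched by our upper bounds, and we leave their optimal values open.

\end{document}
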